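# Water waves over an arbitrary shear flow and integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Camassa–Holm (CH) and Degasperis–Procesi (DP) equations are known to describe the horizontal velocity of shallow water waves at particular depths: rigorously without shear, and formally for a linear shear. We treat an arbitrary smooth shear. All coefficients, and the condition for the depth, are obtained by quadratures. The reduction is possible exactly when one explicit number is positive. This holds for downstream waves on every increasing concave profile, but can fail upstream. When it holds, we prove that CH and DP solutions with analytic data are followed, on the nonlinear time scale, by exact solutions of Euler's equations. The shear flow need not be stable.

## 1. Governing equations for the inviscid flow with shear

Two-dimensional gravity waves above a flat bed obey, in dimensionless variables,

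$$
\begin{gathered}
u_t+uu_x+wu_z=-p_x,\qquad \delta^2(w_t+uw_x+ww_z)=-p_z,\qquad u_x+w_z=0,\\
w=\eta_t+u\eta_x,\quad p=\eta\quad\text{on } z=1+\eta,\qquad w=0\quad\text{on } z=0 .
\end{gathered}\tag{1}
$$

Here $p$ is the deviation from the hydrostatic pressure and $\delta$ is the ratio of depth to wavelength. Every smooth $U$ gives a solution $u=U(z)$, $w=p=\eta=0$. Long waves on it travel at one of the two speeds $c$ given by the condition of Burns (1953),

$$\int_0^1\frac{dz}{(c-U)^2}=1,\qquad c\notin[\min U,\max U].\tag{2}$$

We keep the amplitude $\varepsilon$ inside the unknowns, and assume

$$\delta^{\nu}\le\varepsilon\le M\delta,\qquad 1<\nu<2,\quad M\ge1\quad\text{fixed}.\tag{3}$$

This includes the Camassa–Holm regime $\varepsilon\sim\delta$.

For linear $U$, Ivanov (2007), extending Johnson (2002, 2003), found formally the depths at which the velocity obeys CH and DP. Theorem 1 below extends this to every $U$, and Theorem 2 proves the approximation for the full system (1).

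Following Zakharov (1980), we use material surfaces $z=Z(x,s,t)$, $0\le s\le1$, with $Z=0$ at $s=0$ and $Z=1+\eta$ at $s=1$. Put $H=Z_s$, $D=\partial_t+u\partial_x$ and $w=DZ$. Then (1) becomes

$$H_t+(uH)_x=0,\tag{4}$$

$$Du+\eta_x+\delta^2\Big(Z_xDw+\partial_x\!\int_s^1HDw\,ds\Big)=0.\tag{5}$$

Let $K=u+\delta^2wZ_x$ and $\Omega=K_s-\delta^2(wH)_x$, so that $\Omega/H$ is the vorticity. For any $Z$ and $u$, differentiation gives

$$
\begin{gathered}
K_t+\big(uK-\tfrac12u^2-\tfrac12\delta^2w^2\big)_x=Du+\delta^2Z_xDw,\\
\Omega_t+(u\Omega)_x=\partial_s[\text{left side of (5)}].
\end{gathered}\tag{6}
$$

We consider flows with $\Omega=U_z(s)H$, in which each material surface keeps its undisturbed vorticity. Such a flow is determined by

$$e=(r,q)=\big(Z-s,\ K|_{s=1}-U(1)\big).$$

Indeed, with $\nabla=(\delta\partial_x,\partial_s)$, the stream function $\Psi=\int_0^suH\,ds$ solves

$$
\begin{gathered}
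\nabla\cdot A\nabla\Psi=U_z(s)H,\qquad \Psi|_{s=0}=0,\qquad (A\nabla\Psi)_2|_{s=1}=U(1)+q,\\
A=\begin{pmatrix}H&-\delta Z_x\\-\delta Z_x&(1+\delta^2Z_x^2)/H\end{pmatrix},
\end{gathered}\tag{7}
$$

and $u=\Psi_s/H$, $w=uZ_x-\Psi_x$. The evolution equations are

$$r_t+\Psi_x=0,\qquad q_t+B_x=0,\qquad B=\big(uK-\tfrac12u^2-\tfrac12\delta^2w^2\big)\big|_{s=1}+\eta.\tag{8}$$

Conversely, (7) and (8) imply (4). By (6), they also make the left side of (5) independent of $s$ and zero at $s=1$. Hence they give a solution of (1).

## 2. Asymptotic expansion of the variables

We write $f=O(\epsilon)$ if $f$ and each of its derivatives are bounded by a constant times $\epsilon$. The estimates of this section and the next use only that the supremum norm is an algebra norm. By (3), terms of order $\delta^2$ that are cubic in a quantity of size $\varepsilon$ are $O(\varepsilon\delta^4)$.

For $\delta=0$, equations (4) and (5) have simple wave solutions $H_0(\eta,s)$, $u_0(\eta,s)$ with $\eta_t+C(\eta)\eta_x=0$ (cf. Freeman 1972). Let a prime denote $\partial_\eta$, and set

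$$\rho=C-u_0,\qquad \phi_j=\int_0^sH_0\rho^{-j}ds,\qquad I_j=\phi_j|_{s=1},\qquad \phi=\phi_2 .$$

The simple wave is defined by

$$H_0'=\frac{H_0}{\rho^2},\qquad u_0'=\frac1\rho,\qquad C'=\frac{3I_4}{2I_3},\qquad (H_0,u_0,C)|_{\eta=0}=(1,U,c).\tag{9}$$

This is an analytic ordinary differential equation in the space of $C^j$ functions of $s$, for any $j$. It gives

$$\rho'=C'-\rho^{-1},\qquad \phi'=3\phi_4-2C'\phi_3,\qquad I_j'=(j+1)I_{j+2}-jC'I_{j+1}.\tag{10}$$

Thus $I_2\equiv1$ and $\int_0^1H_0\,ds=1+\eta$. Also $\partial_su_0=U_zH_0$, since the difference of the two sides solves $f'=f/\rho^2$ with $f(0)=0$. We shall need

$$
\begin{gathered}
\chi=\int_s^1H_0\rho^2\phi\,ds,\qquad J=\int_0^1H_0\rho^2\phi^2ds,\qquad L=\int_0^1H_0\big(\rho\phi^2-2\rho^2\phi\phi_3\big)ds,\\
J'=2C'L+\int_0^1H_0\big(6\rho^2\phi\phi_4-\phi^2\big)ds .
\end{gathered}\tag{11}
$$

At $\eta=0$ we have $s=z$, $H_0=1$ and $\rho=c-U(z)$, so all these quantities are explicit integrals of $U$.

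For $\delta>0$ we seek

$$
\begin{aligned}
H&=H_0+\delta^2\big(h_1(\eta,s)\eta_{xx}+h_2(s)\eta_x^2\big),\\
u&=u_0+\delta^2\big(u_1(\eta,s)\eta_{xx}+u_2(s)\eta_x^2\big),
\end{aligned}\tag{12}
$$

with $\int_0^1h_j\,ds=0$, where $\eta=O(\varepsilon)$ satisfies

$$\eta_t+C(\eta)\eta_x+\delta^2\big(d(\eta)\eta_{xxx}+n\,\eta_x\eta_{xx}\big)=O(\varepsilon\delta^4).\tag{13}$$

At order $\delta^0$ we have $w=-\rho\phi\eta_x$ and

$$Dw=\rho^2\phi\,\eta_{xx}+\gamma\eta_x^2,\qquad \gamma=\rho^2\phi'+(2C'\rho-1)\phi .$$

Up to cubic terms, the bracket in (5) is therefore

$$\chi\eta_{xxx}+\Big(\chi'+\rho^2\phi^2+2\int_s^1H_0\gamma\,ds\Big)\eta_x\eta_{xx}.$$

The coefficients of $\delta^2\eta_{xxx}$ in (4) and (5) vanish when

$$\rho h_1-H_0u_1=-d\phi_s,\qquad \rho u_1=\chi-d/\rho .\tag{14}$$

So $u_1=\chi/\rho-d/\rho^2$ and $h_1=H_0(\chi/\rho^2-2d/\rho^3)$. The condition $\int h_1ds=0$ gives

$$d=\frac{J}{2I_3}.$$

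Next we take the coefficients of $\delta^2\eta_x\eta_{xx}$ at $\eta=0$. After using the $\eta$-derivative of (14), they give

$$
\begin{aligned}
2\rho h_2-2H_0u_2&=-n\phi_s+(d\phi_s)'-2C'h_1,\\
2\rho u_2&=-n/\rho+(d/\rho)'-2C'u_1+\rho^2\phi^2+2\int_s^1H_0\gamma\,ds .
\end{aligned}\tag{15}
$$

Multiply these by $1/\rho$ and $H_0/\rho^2$, add, and integrate over $[0,1]$. The left side becomes $2\int h_2ds$. On the right we use

$$\int H_0(2\phi\gamma+\phi^2)=J'+2C'\!\int H_0\rho\phi^2,\qquad \int\Big(\frac{h_1}\rho+\frac{H_0u_1}{\rho^2}\Big)=2\int H_0\rho^2\phi\phi_3-3dI_4 .$$

Hence $\int h_2ds=0$ exactly when $2I_3n=2I_3d'+dI_3'+J'+2C'(L+3dI_4)$, that is,

$$\frac nd=2\Theta+\frac{3I_3'}{2I_3}+\frac{2C'L}{J}+2C'^2,\qquad \Theta\equiv\frac{d'}{d}=\frac{J'}J-\frac{I_3'}{I_3}.\tag{16}$$

With these choices, (12) satisfies (4) and (5) up to $O(\varepsilon\delta^4)$.

It also has the right vorticity. The quantity $\Xi=\Omega-U_zH$ has the form

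$$\Xi=\delta^2\big(\xi_1(\eta,s)\eta_{xx}+\xi_2(\eta,s)\eta_x^2\big)+O(\varepsilon\delta^4).$$

By (6), (14) and (15), the coefficient of $\delta^2\eta_{xxx}$ in $\Xi_t+(u\Xi)_x$ vanishes, and that of $\delta^2\eta_x\eta_{xx}$ vanishes at $\eta=0$. The first fact gives $\rho\xi_1=0$, and the second then gives $\rho\xi_2|_{\eta=0}=0$. Thus $\Xi=O(\varepsilon\delta^4)$.

## 3. Matching with the integrable equations

From now on all coefficients are evaluated at $\eta=0$. For $b>0$ consider

$$V_t+(c+V)V_x+\delta^2dV_{xxx}=\alpha^2\delta^2\Big[(V_t+cV_x)_{xx}+\frac{bV_xV_{xx}+VV_{xxx}}{b+1}\Big].\tag{17}$$

If $\alpha^2>0$, a change of frame and a scaling turn this into CH for $b=2$ (Camassa & Holm 1993) and DP for $b=3$ (Degasperis & Procesi 1999). For $V=O(\varepsilon)$, substituting $V_t+cV_x=-VV_x+O(\varepsilon\delta^2)$ on the right shows that (17) is equivalent, up to $O(\varepsilon\delta^4)$, to

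$$V_t+(c+V)V_x+\delta^2\Big[dV_{xxx}+\alpha^2\,\frac{bVV_{xxx}+(2b+3)V_xV_{xx}}{b+1}\Big]=0 .\tag{18}$$

Call a quantity $W$ an *observable* if (12) gives

$$W=W_0(\eta)+\delta^2\big(W_1(\eta)\eta_{xx}+W_2(\eta)\eta_x^2\big)+O(\varepsilon\delta^4),\qquad W_0(0)=0\ne W_0'(0).$$

Set $\lambda=W_1(0)/W_0'(0)$ and $G=C\circ W_0^{-1}-c$. We use two examples.

**(a) The velocity at a fixed level** $z_0\in[0,1)$. Take $W=u(x,z_0,t)-U(z_0)$. Solving $Z=z_0$ for $s$ gives $\lambda=\lambda(z_0)$, where

$$\lambda(z)=\frac{\chi/\rho-d/\rho^2-U_z\int_0^z(\chi/\rho^2-2d/\rho^3)\,dz}{1/\rho-U_z\phi},\tag{19}$$

provided the denominator is not zero.

**(b) A combination of surface values.** Take $W=(1-\theta)\eta+\theta\rho(1)\big(u|_{s=1}-U(1)\big)$. Here $\lambda=-\theta d/\rho(1)$, which takes every real value as $\theta$ varies.

Put $v=C(\eta)-c$ and $V=G(W)$. For some constants $a_1,a_2$,

$$V=v+\delta^2(\lambda v_{xx}+a_1vv_{xx}+a_2v_x^2)+O(\varepsilon\delta^4).\tag{20}$$

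Passing from $\eta$ to $v$ in (13) replaces $d(\eta)$ by $d+(d'/C')v$, and $n$ by $n/C'-3dC''/C'^2$. The term $\lambda v_{xx}$ in (20) adds $2\lambda$ to the latter coefficient. The terms with $a_1,a_2$ contribute only $O(\varepsilon\delta^4)$, because $(\partial_t+c\partial_x)v=O(\varepsilon^2)$. So (13) is equivalent to

$$V_t+(c+V)V_x+\delta^2\Big[\Big(d+\frac{d'}{C'}V\Big)V_{xxx}+\Big(\frac n{C'}-\frac{3dC''}{C'^2}+2\lambda\Big)V_xV_{xx}\Big]=O(\varepsilon\delta^4).$$

Relation (20) is inverted, to the same accuracy, by $v=V-\delta^2(\lambda V_{xx}+a_1VV_{xx}+a_2V_x^2)$.

We now compare with (18), using (16), $d/C'=J/(3I_4)$ and $C''/C'=I_4'/I_4-I_3'/I_3$. This proves the following.

**Theorem 1.** *Let $U$ be smooth, let $c$ satisfy (2), and let $b>0$. The equation for $V=G(W)$ agrees with (17) up to $O(\varepsilon\delta^4)$ if and only if*

$$\alpha^2=\frac{b+1}{b}\,\frac{J}{3I_4}\,\Theta\tag{21}$$

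*and $\lambda=\lambda_b$, where*

$$\lambda_b=\frac{J}{3I_4}\Big[\frac{3\Theta}{2b}-\frac{9I_3'}{4I_3}+\frac{3I_4'}{2I_4}-\frac{C'L}{J}-C'^2\Big].\tag{22}$$

*In that case, any $V=O(\varepsilon)$ satisfying (17) up to $O(\varepsilon\delta^4)$ yields, through (20) and (12), fields that satisfy (4), (5), $\Omega=U_zH$ and $G(W)=V$ up to $O(\varepsilon\delta^4)$.*

Thus CH and DP arise in this way exactly when $\Theta>0$. They describe the velocity at each level $z_0$ with $\lambda(z_0)=\lambda_b$. Whether or not such a level exists, they describe the observable (b) with $\theta=-\lambda_b\rho(1)/d$.

As a check, take the linear shear $U=(c-1/c)z$ and put $P=c^4+c^2+1$. Then

$$C'=\frac{P}{c(c^2+1)},\qquad \frac J{3I_4}=\frac1{3P},\qquad \frac LJ=-\frac1c,\qquad \frac{I_3'}{I_3}=-\frac{2c^2}{(c^2+1)^2},\qquad \frac{I_4'}{I_4}=-\frac{3c^2}P,$$

$$\Theta=\frac{c^4+6c^2+3}{(c^2+1)^2},\qquad \lambda(z)=\frac{c^2+3}{6(c^2+1)}-\frac{z^2}2,$$

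$$\lambda_b=\frac{3(c^4+6c^2+3)P-b\,(2c^{10}+4c^8+6c^6+13c^4+2c^2)}{6b(c^2+1)^2P^2}.$$

These are the depth formulae of Ivanov (2007). For $c=1$ they give $z_0^2=(11b-10)/(12b)$. By continuity, $\Theta>0$ and the CH and DP levels persist for every $U$ that is small in $C^1$, whatever its inflection points.

For strong shear the sign of $\Theta$ is a real restriction.

**Proposition.** *(i) If $U_z>0$ on $[0,1)$, $U_{zz}\le0$ and $c>U(1)$, then $\Theta>0$. (ii) There are smooth nondecreasing concave profiles with $\Theta<0$ for the root $c<U(0)$.*

*Proof.* By (10), (11) and (16), $\Theta$ is even and homogeneous as a functional of $\rho$. We may therefore rescale $\rho$ and disregard (2).

(i) Let $\rho(1)=1$ and use $\rho$ as the variable of integration. Then $|dz|=g(\rho)\,d\rho$, where $g=1/U_z$ is nonincreasing. Extend $g$ by zero beyond $\rho(0)$, and write $g(\rho)=\mu([\rho,\infty))$ with a measure $\mu\ge0$ on $(1,\infty)$. With $a=1/R$,

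$$\phi_j=\frac1{j-1}\int_{R>\rho}(\rho^{1-j}-a^{j-1})\,d\mu(R),\qquad jI_{j+1}=\int(1-a^j)\,d\mu .$$

Writing $C'=1+\beta$, we obtain from (10)

$$-\frac{I_3'}{I_3}=2\beta^2+\frac1{I_3}\int a^2(1-a)^2d\mu\ \ge\ 2\beta^2 .$$

Insert the formula for $\phi_j$ in (11), leaving one factor $\rho\phi$ unexpanded. This gives

$$J\Theta\ge J'+2\beta^2J=\int d\mu(R)\int_1^R g\rho\phi\;k(\rho)\,d\rho,$$

$$k(\rho)=(1-a\rho)\big(\rho^{-2}+2a\rho^{-1}+2a^2-2(1+\beta)a+2\beta^2\big).$$

Since $-\ln a\ge1-a$ and $\beta^2/a-\beta\ge-a/4$,

$$\int_1^Rk\,d\rho=-a\ln a-a^2(1-a)+\Big(\frac{\beta^2}a-\beta\Big)(1-a)^2\ge\frac34a(1-a)^2>0 .$$

On $(1,R)$ the function $k$ changes sign at most once, from plus to minus. The weight $g\rho\phi$ is positive and nonincreasing, because $\rho\phi=\int(1-a\rho)_+d\mu$. Hence each inner integral is positive.

(ii) Take $-\rho=\min(\theta+z/\theta^3,1)$ and let $\theta\to0$. Then $I_2$ and $|I_3|$ tend to $1$, $I_4\to4/3$ and $J\to1/3$, while $J'$ stays bounded. But $|I_5|\sim1/(4\theta)$, so $\Theta\to-\infty$. Fix a small $\theta$ and smooth the corner. ∎

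Part (i) covers the parabolic profile $U(1)(2z-z^2)$ of any strength.

## 4. Exact water waves moving over a shear flow

An unstable shear can amplify short waves at a rate of order $1/\delta$. A small residual therefore does not by itself show that any solution of (1) stays near (12) for a time $1/\varepsilon$. We now prove that one does.

**Theorem 2.** *Let $U$ be smooth, let $c$ satisfy (2), and suppose $\Theta>0$. Fix $b>0$, define $\alpha$ by (21), and let $W$ be an observable of type (a) or (b) with $\lambda=\lambda_b$. Let $v_0$ be a real function on $\mathbb R$ with $\int e^{\sigma_0|k|}|\hat v_0|\,dk<\infty$ for some $\sigma_0>0$.*

*There are $T,\delta_0,C_0>0$ such that the following holds for $\delta\le\delta_0$ and $\varepsilon$ as in (3). Equation (17) has a solution $V$ on $|t|\le T/\varepsilon$ with $V|_{t=0}=\varepsilon v_0$. For each $t_0\in(0,T/\varepsilon]$, system (1) has a classical solution on $|t|<t_0$, tending to the shear flow as $|x|\to\infty$, for which*

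$$\sup_{x\in\mathbb R,\ |t|<t_0}|G(W)-V|\le C_0\,\varepsilon\delta^4(1+t_0).\tag{23}$$

*The fields $Z$ and $u$ differ from their expansions (12) by at most the same amount.*

The idea is to solve (8) for complex $t$, in a frame slightly faster than the wave. In that frame, every Fourier mode of a given sign decays in the same imaginary direction of time, whether or not it is stable for real $t$.

Reversing $x$ if necessary, we assume $c>\max U$. Constants denoted $C_*$ are independent of $\varepsilon$, $\delta$, $t_0$ and of the number $\Lambda$ below. Put

$$c_*=c+\Lambda\varepsilon,\qquad \mathcal R=\{t\in\mathbb C:\ |\mathrm{Re}\,t|+|\mathrm{Im}\,t|\tan\vartheta\le t_0\}.$$

The angle $\vartheta\in(0,\pi/4)$ is fixed in Step 2, and $\Lambda$ in Step 4.

Fourier transforms are taken in $x-c_*t$, normalised so that products become convolutions. They are assumed continuous on $[0,1]\times\mathcal R$ and holomorphic in $t$ inside $\mathcal R$. The norms

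$$\|f\|_p=\int(1+|k|)^p\sup_{t\in\mathcal R}\max_s|\hat f(k,s,t)|\,dk$$

are algebra norms. For pairs $e=(r,q)$ with $r|_{s=0}=0$ we set

$$|e|_m=\max|r_s|+|m|\max|r|+|q|,\qquad [e]_p=\int(1+|k|)^p\sup_{t\in\mathcal R}|\hat e(k,t)|_{\delta k}\,dk .$$

**Step 1: the flux.** Consider

$$\psi_{ss}-m^2\psi=f_0-imf_1-\partial_sf_2,\qquad \psi(0)=0,\qquad (\psi_s+f_2)(1)=q .$$

Its Green's function is $\mathsf G=\sinh(ms_<)\cosh(m(1-s_>))/(m\cosh m)$. The functions $m\mathsf G$, $\mathsf G_s$ and $\mathsf G_{s'}$ are bounded by $C_*e^{-|m||s-s'|}$. Off the diagonal, $\mathsf G_{ss'}$ is bounded by $|m|$ times this, and $\mathsf G_{s'}$ has a unit jump on the diagonal. Hence, uniformly in real $m$,

$$\max|\psi_s|+|m|\max|\psi|\le C_*\Big(|q|+\sum_j\max|f_j|\Big).\tag{24}$$

Apply this with $m=\delta k$ to $\Psi-\Psi_U$, where $\Psi_U=\int_0^sU\,ds$. In (7) we have $f_0=U_zr_s$ and $(f_1,f_2)=(A-\mathrm{Id})\nabla\Psi$. The matrix $A-\mathrm{Id}$ is a power series in $r_s$ and $\delta r_x$ without constant term. So for small $[e]_p$, problem (7) is solved by a Neumann series, uniformly in $\delta$. Adding a term $\Xi$ to its right side changes $\nabla\Psi$ by at most $C_*\|\Xi\|_p$.

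The quantities $u$, $\delta w$, $K$ and $B$ are analytic functions of $\nabla Z$, $\nabla\Psi$ and $\eta$. Therefore (8) reads

$$e_t+\partial_x\mathcal F(e)=0,\qquad \mathcal F(e)=\big(\Psi-\Psi_U,\ B-\tfrac12U(1)^2\big)=Fe+\mathcal N(e),$$

where $F$ is linear and

$$[\mathcal N(e)-\mathcal N(\tilde e)]_p\le C_*\big([e]_p+[\tilde e]_p\big)[e-\tilde e]_p .\tag{25}$$

Linearising (7), we find that $F$ acts on the mode $m=\delta k$ by

$$
\begin{gathered}
F(m)(r,q)=\big(Ur+\psi,\ U(1)q+r(1)\big),\\
\psi_{ss}-m^2\psi=-U_{zz}r,\qquad \psi(0)=0,\qquad \psi_s(1)=q-U_z(1)r(1).
\end{gathered}\tag{26}
$$

By (24), $F(m)$ is bounded in $|\cdot|_m$, uniformly in $m$.

**Step 2: the linear estimate.** Let $\mathcal D$ be the closed disc with diameter $[\min U,\max U]$. Choose $\vartheta$ so small that the closed sector $S=\{|\arg(\zeta-c)|\le\pi/2+2\vartheta\}$ does not meet $\mathcal D$. We claim that

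$$|(\zeta-F(m))^{-1}|_m\le\frac{C_*}{|\zeta-c|},\qquad \zeta\in S\setminus\{c\},\quad m\in\mathbb R.\tag{27}$$

This is clear for large $|\zeta|$, so let $\zeta$ be bounded. Put $\varrho=\zeta-U$, which is bounded away from zero. In the equation $(\zeta-F)(r,q)=(f,g)$, substitute

$$\psi=\varrho y,\qquad r=y+f/\varrho,\qquad q=(g+r(1))/\varrho(1).$$

Then (26) becomes

$$(\varrho^2y_s)_s-m^2\varrho^2y=\varrho_{ss}f,\qquad y(0)=0,\qquad \varrho^2y_s-y=g+(\varrho^{-1}+\varrho_s)f\quad\text{at }s=1.$$

The quadratic form of this problem is

$$Q_\zeta(y)=\int_0^1\varrho^2\big(|y_s|^2+m^2|y|^2\big)ds-|y(1)|^2 .$$

Let $E=\int(|y_s|^2+m^2|y|^2)\,ds$. Let $\bar U$ and $\Sigma$ be the mean and variance of $U$ for the probability density $(|y_s|^2+m^2|y|^2)/E$. Then

$$Q_\zeta(y)=E\,(\zeta-\zeta_+)(\zeta-\zeta_-),\qquad \zeta_\pm=\bar U\pm\sqrt{|y(1)|^2/E-\Sigma}.$$

There are two cases.

- If $\zeta_\pm$ are not real, they lie in $\mathcal D$, because $\Sigma\le(\max U-\bar U)(\bar U-\min U)$.
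- If they are real, then $\zeta_-\le\max U$. Also $\zeta_+\le c$, because (2) and the Cauchy–Schwarz inequality give $Q_c(y)\ge0$.

In both cases $|Q_\zeta(y)|\ge|\zeta-c|\,E/C_*$ for $\zeta\in S$. By the Lax–Milgram lemma there is a unique solution, and

$$\max|y|\le E^{1/2}\le C_*|(f,g)|_m/|\zeta-c| .$$

The same bound follows for $\max|r|$ and $|q|$. By (24) it holds for $\max|\psi_s|+|m|\max|\psi|$, and then for $|(r,q)|_m$, since $r=(\psi+f)/\varrho$. This proves (27).

Now write the exponential as a Cauchy integral over the boundary of $S$, passing to the right of $c$ along an arc of radius $1/|\omega|$. By (27), $|e^{\omega(F(m)-c)}|_m\le C_*$ for $|\arg\omega|\le\vartheta$. Hence

$$\big|e^{\omega(F(m)-c_*)}\big|_m\le C_*e^{-\Lambda\varepsilon|\omega|\cos\vartheta},\qquad |\arg\omega|\le\vartheta .\tag{28}$$

**Step 3: an approximate solution in complex time.** Put $V=\varepsilon f(\xi,\tau)$, with $\xi=x-ct$ and $\tau=\varepsilon t$. Let $\kappa=\delta^2/\varepsilon$ and $\mathcal P=(1-\alpha^2\delta^2\partial_\xi^2)^{-1}$. Equation (17) becomes

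$$f_\tau=-\kappa d\,\mathcal Pf_{\xi\xi\xi}+\mathcal B(f,f),$$

$$\mathcal B(f,g)=-\mathcal P(fg_\xi)+\frac{\alpha^2\delta^2}{b+1}\,\mathcal P\Big[(fg_\xi)_{\xi\xi}+\frac{b-3}2(f_\xi g_\xi)_\xi\Big].$$

Use the norms $\langle f\rangle_\sigma=\int(1+|k|)e^{\sigma|k|}|\hat f|\,dk$. The multipliers $\mathcal P$, $\delta\mathcal P\partial_\xi$ and $\delta^2\mathcal P\partial_\xi^2$ are uniformly bounded, so

$$\langle\mathcal B(f,g)\rangle_\sigma\le C_*\big(\langle f\rangle_\sigma\langle g_\xi\rangle_\sigma+\langle f_\xi\rangle_\sigma\langle g\rangle_\sigma\big).$$

Fix $\sigma=\sigma_0/5$. Let $f^\ell$ solve the equation with its right side and its datum $v_0$ truncated to $|k|\le\ell$. This is a polynomial ordinary differential equation in a Banach space.

For real $\tau$ the dispersive term does not change $|\hat f^\ell|$. If $\kappa\ell^2\le1$, its norm is at most $|d|\langle f^\ell_\xi\rangle$ for complex $\tau$ as well. In either case, along a ray from $\tau=0$,

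$$\frac{d}{d|\tau|}\langle f^\ell\rangle_{4\sigma-\Lambda_0|\tau|}\le\big(|d|+C_*\langle f^\ell\rangle-\Lambda_0\big)\langle f^\ell_\xi\rangle ,$$

with the same index on all norms. Choose $\Lambda_0$ large in terms of $\langle v_0\rangle_{4\sigma}$. Then $\langle f^\ell\rangle_{3\sigma}\le\langle v_0\rangle_{4\sigma}$ for $|\tau|\le T_0\equiv\sigma/\Lambda_0$. The discarded part of $\mathcal B$ is therefore at most $C_*e^{-\sigma\ell/2}$ in $\langle\cdot\rangle_{2\sigma}$.

For real $\tau$, apply the same estimate to $f^{\ell'}-f^\ell$, $\ell'\ge\ell$, with index $2\sigma-\Lambda_0|\tau|$. Gronwall's lemma gives $\langle f^{\ell'}-f^\ell\rangle_\sigma\le C_*e^{-\sigma\ell/2}$. The limit as $\ell\to\infty$ is the solution $V$ of the theorem.

Now take $\ell=\kappa^{-1/2}$ and $V^a=\varepsilon f^\ell$. By (3), $\ell\ge\delta^{-(2-\nu)/2}$, so $e^{-\sigma\ell/2}$ is smaller than any power of $\delta$. The function $f^\ell$ is holomorphic in $|\tau|<T_0$. Cauchy's formula on $|\tau|=3T_0/4$ lets us move the supremum over $|\tau|\le T_0/2$ inside the $k$-integral, also for $\tau$-derivatives. The change of frame multiplies $\hat f^\ell$ by $e^{ik\Lambda\tau}$. We therefore require

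$$T\cot\vartheta\le\min(T_0/2,\ \sigma/\Lambda).\tag{29}$$

Then, in every norm $\|\cdot\|_p$, we have $V^a=O(\varepsilon)$, and $V^a$ satisfies (17) up to $O(\varepsilon\delta^4)$. The constants do not depend on $\Lambda$.

Construct $Z^a,u^a$ from $V^a$ as in Theorem 1. The functions of $\eta$ that enter, namely $C$ and the coefficients in (12), are analytic. So the estimates of Sections 2 and 3 for (4), (5) and $\Xi$ hold in the algebra norms $\|\cdot\|_p$.

Put $\Psi^a=\int_0^su^aH^a\,ds$ and $w^a=u^aZ^a_x-\Psi^a_x$, which differs from $DZ^a$ by $O(\varepsilon\delta^4)$. Let $e^a$ be the corresponding pair. Then $\Psi^a$ solves (7) with an added source $O(\varepsilon\delta^4)$, and by (6) the equations (8) hold to the same accuracy. Step 1 with $p=5$ now gives

$$[e^a]_4\le C_*\varepsilon,\qquad [R^a]_4\le C_*\varepsilon\delta^4,\qquad R^a\equiv e^a_t+\partial_x\mathcal F(e^a).\tag{30}$$

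**Step 4: the fixed point.** We seek $e=e^a+\tilde e$. Put $N=\mathcal N(e^a+\tilde e)-\mathcal N(e^a)$. In the moving frame it suffices to solve

$$\hat{\tilde e}(k,t)=-\int_{t_k}^te^{-ik(t-t')(F(\delta k)-c_*)}\big(ik\hat N+\hat R^a\big)(k,t')\,dt',\tag{31}$$

where $t_k=-i\,\mathrm{sgn}(k)\,t_0\cot\vartheta$ is the lower or upper vertex of $\mathcal R$.

Integrate along the segment from $t_k$ to $t$. It makes an angle at most $\vartheta$ with the vertical, so $\omega=-ik(t-t')$ satisfies $|\arg\omega|\le\vartheta$. Its length is at most $2t_0\cot\vartheta$. By (28), the right side of (31) has $[\,\cdot\,]_4$-norm at most

$$\frac{C_*}{\Lambda\varepsilon}[N]_4+C_*t_0[R^a]_4 .$$

Here the factor $k$ in (31) has been absorbed by integrating the decaying exponential.

On the ball $[\tilde e]_4\le\varepsilon$, (25) and (30) show that the map defined by (31) has Lipschitz constant at most $C_*/\Lambda$. Choose $\Lambda$ to make this at most $1/2$, and then choose $T$ by (29). Since $t_0[R^a]_4\le C_*T\delta^4\le C_*T\delta^2\varepsilon$, the ball is mapped into itself for small $\delta$. The contraction principle gives a solution with

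$$[\tilde e]_4\le C_*\varepsilon\delta^4t_0 .$$

The map preserves the symmetry $\hat e(-k,\bar t)=\overline{\hat e(k,t)}$, so the solution is real for real $t$. It tends to the shear flow as $|x|\to\infty$, by the Riemann–Lebesgue lemma.

The fields $\nabla Z$ and $\nabla\Psi$ are analytic in $t$ and have four continuous $x$-derivatives. The relations

$$K_s=U_zH+\delta^2(wH)_x,\qquad (1+\delta^2Z_x^2)u=K+\delta^2Z_x\Psi_x$$

show that $u$ and $w$ are also $C^1$ in $s$. Thus we have a classical solution of (1).

By Step 1, $Z-Z^a$ and $u-u^a$ are bounded by $C_*\varepsilon\delta^4(1+t_0)$. Since $Z^a$ and $u^a$ are uniformly smooth and $H^a$ is close to $1$, the same bound holds for the error in $W$. Finally, $G(W^a)=V^a+O(\varepsilon\delta^4)$, and $V^a-V$ is smaller than any power of $\delta$. This proves (23) and Theorem 2. ∎

The proof also works for periodic waves, with sums over $k$ and with the mode $k=0$ integrated from $t=0$.

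## 5. Conclusions

Whenever $\Theta>0$, CH and DP describe shallow water waves over an arbitrary shear, with the explicit parameters (21) and (22). At times of order $1/\varepsilon$ the error (23) is $O(\delta^4)$. This is small compared with $\varepsilon\delta^2$, the size of the accumulated effect of the terms that distinguish these equations from the Korteweg–de Vries (KdV) equation. The Proposition shows that the statement of Ivanov (2007), that these models apply to any shear, needs the condition on $\Theta$.

The KdV equation for a general shear is due to Freeman & Johnson (1970). Grimshaw et al. (2002) derived its next-order terms for stratified shear flows, so the existence of an equation like (13) is not new. Johnson (2003) completed the CH reduction only for constant vorticity, and later work such as Liu et al. (2024) keeps this restriction. Ionescu-Kruse (2007) obtained a generalized CH equation for a general current by a formal variational method.

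On the rigorous side, Constantin & Lannes (2009) justified CH and DP for irrotational flow. The shallow water results of Castro & Lannes (2015) and Fradin (2025) allow only a weak shear, $u_z=O(\delta)$. Theorem 2 attains the order of accuracy of Constantin & Lannes for a shear of order one, with no stability assumption.

In two respects Theorem 2 is weaker than the irrotational result. It needs analytic data, and the initial state of the exact solution is selected by the construction. Nothing is claimed about other nearby initial states, or about times beyond $T/\varepsilon$.

Several tools are borrowed. Step 2 is a quantitative form of the semicircle argument of Howard (1961), which Yih (1972) applied to a free surface. Integration from the vertices of a complex domain is classical for singularly perturbed ordinary differential equations (Wasow 1965). Norms of the type $\|\cdot\|_p$ were used for vortex sheets by Duchon & Robert (1988). Step 3 is a Cauchy–Kovalevskaya estimate, as in Kano & Nishida (1979).

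## References

- Burns, J. C. 1953 *Proc. Camb. Phil. Soc.* **49**, 695–706.
- Camassa, R. & Holm, D. D. 1993 *Phys. Rev. Lett.* **71**, 1661–1664.
- Castro, A. & Lannes, D. 2015 *Indiana Univ. Math. J.* **64**; arXiv:1402.0464.
- Constantin, A. & Lannes, D. 2009 *Arch. Ration. Mech. Anal.* **192**, 165–186.
- Degasperis, A. & Procesi, M. 1999 In *Symmetry and Perturbation Theory*, 23–37. World Scientific.
- Duchon, J. & Robert, R. 1988 *J. Differential Equations* **73**, 215–224.
- Fradin, T. 2025 arXiv:2507.06889.
- Freeman, N. C. 1972 *J. Fluid Mech.* **56**, 257–263.
- Freeman, N. C. & Johnson, R. S. 1970 *J. Fluid Mech.* **42**, 401–409.
- Grimshaw, R., Pelinovsky, E. & Poloukhina, O. 2002 *Nonlin. Processes Geophys.* **9**, 221–235.
- Howard, L. N. 1961 *J. Fluid Mech.* **10**, 509–512.
- Ionescu-Kruse, D. 2007 arXiv:0711.4701.
- Ivanov, R. I. 2007 Water waves and integrability. *Phil. Trans. R. Soc. A* **365**, 2267–2280; arXiv:0707.1839.
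- Johnson, R. S. 2002 *J. Fluid Mech.* **455**, 63–82.
- Johnson, R. S. 2003 *Fluid Dyn. Res.* **33**, 97–111.
- Kano, T. & Nishida, T. 1979 *J. Math. Kyoto Univ.* **19**, 335–370.
- Liu, Y., Liu, X. & Li, M. 2024 arXiv:2401.08201.
- Wasow, W. 1965 *Asymptotic Expansions for Ordinary Differential Equations*. Interscience.
- Yih, C.-S. 1972 *J. Fluid Mech.* **51**, 209–220.
- Zakharov, V. E. 1980 *Funct. Anal. Appl.* **14**, 89–98.
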